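\documentclass[11pt,leqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\Pt}{\mathcal{P}_2(\Rd)}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\grad}{\nabla}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\ip}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\nm}[2]{\|#1\|_{L^2(#2)}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tan}{Tan}

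\title[A direct proof of the slow diffusion limit]{Gradient flows of constrained interaction energies:\\ a direct proof of the slow diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craig and Topaloglu proved that, as the diffusion exponent tends to infinity, Wasserstein gradient flows of aggregation-diffusion energies converge to a gradient flow of a height constrained interaction energy, together with their energies, slopes, metric derivatives, and pressures. We give a short proof of the whole theorem, for the same class of singular, nonconvex interaction potentials. Instead of using $\Gamma$-convergence of gradient flows, we take a weak limit in the equation and check that it satisfies the definition of a gradient flow. The remaining conclusions follow from a single inequality for the velocities. The only functional for which we import any subdifferential calculus is the convex R\'enyi entropy.
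\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Models of swarms, crowds, and tissues combine interaction at a distance with resistance to crowding. When the resistance is soft, the density $\rho$ solves the \emph{aggregation-diffusion equation}
\begin{equation}\label{aggdiff}
\partial_t\rho-\grad\cdot((\grad K*\rho)\rho)=\Delta\rho^m,\qquad m>1.
\end{equation}
When it is a hard constraint, $\rho^m$ gives way to a \emph{pressure} $\sigma$ that acts only on the saturated set:
\begin{equation}\label{constrained}
\partial_t\rho-\grad\cdot((\grad K*\rho)\rho)=\Delta\sigma,\qquad \rho\leq1,\quad\sigma\geq0,\quad\sigma(1-\rho)=0.
\end{equation}
These evolutions are formally 2-Wasserstein gradient flows. Their energies are built from
\[
\K(\rho)=\frac12\iint K(x-y)\,d\rho(x)d\rho(y),\quad
\Se_m(\rho)=\frac1{m-1}\int\rho^m\,dx,\quad
\Se_\infty(\rho)=\begin{cases}0&\text{if }\|\rho\|_\infty\leq1,\\+\infty&\text{otherwise,}\end{cases}
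\]
where $\Se_m=+\infty$ outside $L^m(\Rd)$. For $1<m\leq\infty$, we set $\E_m=\Se_m+\K$ where $\Se_m$ is finite, and $\E_m=+\infty$ elsewhere.

The \emph{slow diffusion limit} $m\to\infty$ goes back to the mesa problem \cite{CF}. Alexander, Kim, and Yao treated it in the presence of a drift \cite{AKY}, and Craig, Kim, and Yao used it to study \eqref{constrained} with Newtonian attraction \cite{CKY}. Craig and Topaloglu then proved that gradient flows of $\E_m$ converge to a gradient flow of $\E_\infty$ for a general class of potentials \cite[Theorem 1.10]{CT}. Their proof applies the Sandier--Serfaty scheme \cite{SS,Serfaty}. It therefore needs lower limit inequalities for energies, metric derivatives, and slopes. It also needs the equivalence between gradient flows and curves of maximal slope, for which they extend the theory of regular functionals and strong upper gradients in \cite{AGS} to the nonconvex energies $\E_m$.

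Later work has produced rates of convergence \cite{DMS,CGS} and a general stability theory for evolution variational inequalities \cite{MS}. These results rest on semiconvexity or contraction estimates, which the hypotheses of \cite{CT} do not supply. Another line of work, following Perthame, Quir\'os, and V\'azquez \cite{PQV}, takes limits of weak solutions; see \cite{KMW} for a survey. The closest result of this kind is due to He, Li, and Perthame \cite{HLP}, who derive \eqref{constrained} for the Newtonian potential in dimension $d\geq3$, with bounded, compactly supported initial data.

The purpose of this paper is to show that weak limits also give the full theorem of Craig and Topaloglu, with no uniform estimates beyond those implied by energy dissipation. We use three observations.
\begin{enumerate}[label=(\arabic*)]
\item By polarization, $\K$ is differentiable and Lipschitz on bounded sets of densities. The energy identity for $\E_m$ then reduces to the classical theory of the convex functional $\Se_m$.
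\item Equation \eqref{aggdiff} is linear in $\sigma_m=\rho_m^m$, and one mollification estimate shows that a weak limit of $\sigma_m$ vanishes where $\rho<1$. The limit velocity is then a gradient whose negative is a subgradient of $\E_\infty$, which is the definition of a gradient flow.
\item Since the limit is already known to be a gradient flow, comparing energy identities gives strong convergence of the velocities. All the remaining assertions follow from this.
\end{enumerate}
In particular, we need no curves of maximal slope, no regularity or upper gradient property of $\E_m$, and no lower limit inequality for slopes. No result of \cite{CT} is assumed. Their theorems on minimizers are separate from the one on gradient flows, and we do not revisit them.

\subsection{Assumptions on Interaction Potentials}
Our hypotheses are those of \cite{CT}, where they are verified for attractive and repulsive-attractive power laws. We keep their labels.

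\begin{enumerate}[label=(LSC),leftmargin=4em]
\item\label{LSC} The potential $K:\Rd\to[-\infty,\infty]$ is even and locally integrable. It is the sum of lower semicontinuous functions $K_a$ and $K_b$, with $\inf K_a>-\infty$ and $K_b\in L^{r,\infty}(\Rd)$ for some $r\in(1,\infty)$. An exponent $m_0>1+1/r$ is fixed.
\end{enumerate}

Let $\Pt$ be the set of probability measures with $M_2(\rho):=\int|x|^2d\rho<\infty$, and let $d_{W_b}$ be the $b$-Wasserstein distance. The other hypotheses involve constants $C\geq1$ and $\epsilon\in(0,1)$ and a continuous, nondecreasing, concave function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. Whenever $m\geq m_0$ and $\rho,\mu,\nu\in\Pt\cap L^m(\Rd)$, we require:

\begin{enumerate}[label=(GF\arabic*),leftmargin=4em,itemsep=4pt]
\item\label{GF1} $\nm{\grad K*\rho}{\nu}\leq C\big(1+\|\rho\|_m+M_2(\rho)^{1/2}+M_2(\nu)^{1/2}\big)$;
\item\label{GF2} $K*\rho\in C^1(\Rd)$ and $|\grad K*\rho(x)-\grad K*\rho(y)|^2\leq C(1+\|\rho\|_m^2)\,\psi(|x-y|^2)$;
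\item\label{GF3} $\nm{\grad K*(\rho-\nu)}{\mu}\leq C\big(1+\|\rho\|_m+\|\nu\|_m+\|\mu\|_m\big)\,\psi(d_{W_{2-\epsilon}}(\rho,\nu))$.
\end{enumerate}

\subsection{Main Result}
The notions of gradient flow, slope $|\partial\E_m|$, and metric derivative $|\rho'|$ are recalled in section \ref{sec:prelim}.

\begin{theorem}[slow diffusion limit of gradient flows]\label{main}
Assume \ref{LSC} and \ref{GF1}--\ref{GF3}. For a sequence $m\to\infty$, let $\rho_m(t)$ be a gradient flow of $\E_m$ starting from $\rho_m^{(0)}$. Assume that, for some $\rho^{(0)}\in D(\E_\infty)$,
\begin{equation}\label{prepared}
\sup_mM_2(\rho_m^{(0)})<\infty,\qquad\rho_m^{(0)}\wsto\rho^{(0)},\qquad\E_m(\rho_m^{(0)})\to\E_\infty(\rho^{(0)}).
\end{equation}
Then there exist a gradient flow $\rho(t)$ of $\E_\infty$ starting from $\rho^{(0)}$, a function $\sigma\in L^2_{\rm loc}([0,\infty);H^1(\Rd))$, and a subsequence along which the following hold.
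\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item For every $t\geq0$, $\rho_m(t)\wsto\rho(t)$ and $\E_m(\rho_m(t))\to\E_\infty(\rho(t))$.
\item $|\partial\E_m|(\rho_m)\to|\partial\E_\infty|(\rho)$ and $|\rho_m'|\to|\rho'|$ in $L^2(0,T)$ for every $T>0$.
\item For a.e.\ $t$, we have $\sigma(t)\geq0$ and $\sigma(t)=0$ a.e.\ on $\{\rho(t)<1\}$, and the element of least $L^2(\rho(t))$ norm in $\partial\E_\infty(\rho(t))$ is $\grad K*\rho(t)+\grad\sigma(t)/\rho(t)$.
\item For a.e.\ $t$, $\rho_m^m(t)\wto\sigma(t)$ in $L^2(\Rd)$.
\end{enumerate}
\end{theorem}

\begin{remark}[by-products]
The subsequence in (iv) does not depend on $t$. Also, convergence of the initial energies is used only from Step 4 of the proof onward. If these energies are merely bounded above, a subsequence still converges to a gradient flow of $\E_\infty$ satisfying (iii).
\end{remark}

\subsection{Outline and Notation}
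Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:energies} proves the energy identity for a fixed exponent, and section \ref{sec:limit} proves Theorem \ref{main}.

We identify absolutely continuous measures with their densities. We write $\|\cdot\|_p$ for the norm of $L^p(\Rd)$, $\ip{\xi}{\zeta}{\rho}=\int\xi\cdot\zeta\,d\rho$, and $d_W=d_{W_2}$. The symbol $\wsto$ denotes convergence against bounded continuous functions. Throughout, $K$ satisfies \ref{LSC} and \ref{GF1}--\ref{GF3}, and
\[
k:=\max\{m_0,d,4\}.
\]
We often use that a probability density satisfies $\|\rho\|_q\leq\max\{1,\|\rho\|_m\}$ for $1\leq q\leq m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Wasserstein Metric}
For $\rho,\nu\in\Pt$ with $\rho$ absolutely continuous, let $\bt_\rho^\nu$ be the optimal map from $\rho$ to $\nu$. It is the unique gradient of a convex function that pushes $\rho$ to $\nu$. The tangent space $\Tan_\rho$ is the closure of $\{\grad f:f\in C_c^\infty(\Rd)\}$ in $L^2(\rho)$. A curve is of class $AC^2$ if it is absolutely continuous for $d_W$ and its metric derivative $|\rho'|(t)=\lim_{h\to0}d_W(\rho(t+h),\rho(t))/|h|$ is square integrable. We use the following facts.

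\begin{enumerate}[label=(W\arabic*),leftmargin=3.5em,itemsep=4pt]
\item\label{W1} The sets $\{M_2\leq R\}$ are compact for $d_{W_b}$ when $1\leq b<2$, and convergence in $d_{W_b}$ implies weak-* convergence \cite[Proposition 7.1.5]{AGS}.
\item\label{W2} A weak-* continuous curve $\rho:[a,b]\to\Pt$ is $AC^2$ if and only if it is a distributional solution of $\partial_t\rho+\grad\cdot(\rho v)=0$ for some $v$ with $\int_a^b\nm{v}{\rho}^2dt<\infty$. Exactly one such field, the \emph{velocity}, lies in $\Tan_{\rho(t)}$ for a.e.\ $t$, and it satisfies $\nm{v}{\rho}=|\rho'|$ a.e.\ \cite[Theorem 8.3.1, Proposition 8.4.5]{AGS}.
\item\label{W3} Fix $\nu\in\Pt$. Along such a curve, at a.e.\ $t$ for which $\rho(t)$ has a density,
\[
\frac1h\big(\bt_{\rho(t)}^{\rho(t+h)}-\id\big)\xrightarrow{h\to0}v(t)\text{ in }L^2(\rho(t)),\qquad
\frac12\frac{d}{dt}d_W^2(\rho,\nu)=-\ip{v}{\bt_\rho^\nu-\id}{\rho}
\]
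\cite[Proposition 8.4.6, Theorem 8.4.7]{AGS}.
\end{enumerate}

\subsection{Gradient Flows and the R\'enyi Entropy}
Let $\F:\Pt\to(-\infty,\infty]$ be a functional whose domain $D(\F)=\{\F<\infty\}$ consists of absolutely continuous measures. For $\rho\in D(\F)$, the \emph{subdifferential} $\partial\F(\rho)$ is the convex set of those $\xi\in L^2(\rho)$ with
\begin{equation}\label{subdiff}
\F(\nu)-\F(\rho)\geq\ip{\xi}{\bt_\rho^\nu-\id}{\rho}+o(d_W(\rho,\nu))\qquad\text{as }d_W(\rho,\nu)\to0.
\end{equation}
By the Cauchy--Schwarz inequality, the \emph{slope} satisfies
\begin{equation}\label{slope}
|\partial\F|(\rho):=\limsup_{\nu\to\rho}\frac{(\F(\rho)-\F(\nu))_+}{d_W(\rho,\nu)}\leq\nm{\xi}{\rho}\qquad\text{for all }\xi\in\partial\F(\rho).
\end{equation}
A \emph{gradient flow} of $\F$ is a continuous curve $\rho:[0,\infty)\to(\Pt,d_W)$, locally $AC^2$ on $(0,\infty)$, whose velocity satisfies $-v(t)\in\partial\F(\rho(t))$ for a.e.\ $t$.

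For $1<m<\infty$, the entropy $\Se_m$ is weak-* lower semicontinuous and convex along the geodesics $\alpha\mapsto((1-\alpha)\id+\alpha\bt_\rho^\nu)_\#\rho$; see \cite{McCann} and \cite[Section 9.3]{AGS}. It has three further classical properties.

\begin{enumerate}[label=(S\arabic*),leftmargin=3.5em,itemsep=4pt]
\item\label{S1} If $\zeta\in\partial\Se_m(\rho)$, then $\Se_m(\nu)\geq\Se_m(\rho)+\ip{\zeta}{\bt_\rho^\nu-\id}{\rho}$ for all $\nu\in\Pt$ \cite[Section 10.1.1]{AGS}.
\item\label{S2} If $\rho$ is $AC^2$ on $[a,b]$ and $|\partial\Se_m|(\rho)\in L^2(a,b)$, then $\Se_m\circ\rho$ is absolutely continuous on $(a,b)$ \cite[Corollary 2.4.10]{AGS}.
\item\label{S3} If $|\partial\Se_m|(\rho)<\infty$, then $\rho^m\in W^{1,1}(\Rd)$ and $\grad\rho^m=\rho\zeta_0$, where $\nm{\zeta_0}{\rho}=|\partial\Se_m|(\rho)$ \cite[Theorem 10.4.6]{AGS}.
\end{enumerate}

\section{Energies, Subdifferentials, and Gradient Flows}\label{sec:energies}

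\subsection{Basic Properties of $\K$}
We begin with the interaction energy. The truncation in the next proof is borrowed from \cite[Section 4.1]{CT}. An expansion like \eqref{taylor} is obtained in that paper by differentiating $\K$ along geodesics; polarization gives it directly.

\begin{lemma}[interaction energy]\label{lem:K}
Let $\rho,\nu\in\Pt\cap L^k(\Rd)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\K(\rho)\geq-C(1+\|\rho\|_2^2)$, and $\K$ is weak-* lower semicontinuous on sets of probability densities bounded in $L^2(\Rd)$.
\item $\K(\rho)$ is finite and $\grad K*\rho\in\Tan_\rho$.
\item With $w=d_W(\rho,\nu)$ and $N=1+\|\rho\|_k+\|\nu\|_k$,
\begin{equation}\label{taylor}
\big|\K(\nu)-\K(\rho)-\ip{\grad K*\rho}{\bt_\rho^\nu-\id}{\rho}\big|\leq CN\big(\psi(w^2)^{1/2}+\psi(w)\big)w.
\end{equation}
Hence, by \ref{GF1}, $\K$ is $d_W$-Lipschitz on sets where $M_2$ and $\|\cdot\|_k$ are bounded.
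\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\geq1$, the potential $K_j=K_a+\max\{K_b,-j\}$ is lower semicontinuous and bounded below. By the Portmanteau theorem, so is its interaction energy $\K_j$. Since $\|K_j-K\|_1=\int_j^\infty|\{K_b<-\lambda\}|\,d\lambda\leq Cj^{1-r}$, Young's convolution inequality gives
\[
0\leq\K_j(\rho)-\K(\rho)\leq Cj^{1-r}\|\rho\|_2^2.
\]
Take $j=1$ for the lower bound, and let $j\to\infty$ for the semicontinuity. The same estimate shows that the negative part of $K(x-y)$ is integrable against $\rho\otimes\nu$, so Fubini's theorem applies below.

(ii) By \ref{GF2} and the concavity of $\psi$, the gradient of $K*\rho$ grows at most linearly. Thus $K*\rho$ grows at most quadratically, and $\K(\rho)<\infty$. Let $\chi\in C_c^\infty(\Rd)$ equal one near the origin. For $R\geq1$, the gradients of $\chi(\cdot/R)\,K*\rho\in C_c^1(\Rd)$ are dominated by $C(1+|x|)$, so they converge to $\grad K*\rho$ in $L^2(\rho)$ as $R\to\infty$. They lie in $\Tan_\rho$ by mollification.

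(iii) Let $U=K*(\rho+\nu)$ and $\bt=\bt_\rho^\nu$. Because $K$ is even,
\[
2\K(\nu)-2\K(\rho)=\int U\,d(\nu-\rho)=\int(U\circ\bt-U)\,d\rho.
\]
By \ref{GF2} and the Cauchy--Schwarz and Jensen inequalities, the last integral differs from $\ip{\grad U}{\bt-\id}{\rho}$ by at most
\[
CN\int\psi(|\bt-\id|^2)^{1/2}\,|\bt-\id|\,d\rho\leq CN\psi(w^2)^{1/2}w.
\]
Finally, $\nm{\grad U-2\grad K*\rho}{\rho}\leq CN\psi(w)$ by \ref{GF3}, since $d_{W_{2-\epsilon}}\leq d_W$.
\end{proof}

\subsection{Subdifferentials and Energy Dissipation}
We need only one implication for each energy: a tangent subgradient of $\E_m$ determines $\grad\rho^m$, and a pressure determines a subgradient of $\E_\infty$. The geodesic argument for the second is known; see Di Marino and M\'esz\'aros \cite{DM} and \cite[Section 6]{CT}.

\begin{lemma}[subgradients and pressures]\label{lem:sub}\leavevmode
\begin{enumerate}[label=(\roman*)]
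\item Let $k\leq m<\infty$ and $\xi\in\partial\E_m(\rho)\cap\Tan_\rho$. Then $\zeta:=\xi-\grad K*\rho$ belongs to $\partial\Se_m(\rho)$, and $\rho^m\in W^{1,1}(\Rd)$ with $\grad\rho^m=\rho\zeta$.
\item Let $\rho\in D(\E_\infty)$, and let $\sigma\in H^1(\Rd)$ satisfy $\sigma\geq0$ and $\sigma(1-\rho)=0$ a.e. Then $\grad K*\rho+\grad\sigma\in\partial\E_\infty(\rho)\cap\Tan_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To check \eqref{subdiff} for $\Se_m$, it suffices to consider $\nu$ with $\Se_m(\nu)\leq\Se_m(\rho)+1$. These are bounded in $L^k(\Rd)$, so \eqref{taylor} gives $\zeta\in\partial\Se_m(\rho)$. Let $\zeta_0$ be as in \ref{S3}. For $f\in C_c^\infty(\Rd)$ and small $|\alpha|$, the map $\id+\alpha\grad f$ is optimal and is a diffeomorphism. By \ref{S1} and a change of variables,
\[
\frac1{m-1}\int\rho^m\big(\det(I+\alpha D^2f)^{1-m}-1\big)\,dx\geq\alpha\ip{\zeta}{\grad f}{\rho}.
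\]
Letting $\alpha\to0$ from both sides gives $\ip{\zeta}{\grad f}{\rho}=-\int\rho^m\Delta f\,dx=\ip{\zeta_0}{\grad f}{\rho}$. Since $\zeta\in\Tan_\rho$ by Lemma \ref{lem:K}(ii), it is the orthogonal projection of $\zeta_0$ onto $\Tan_\rho$. But $\nm{\zeta_0}{\rho}\leq\nm{\zeta}{\rho}$ by \eqref{slope}, so $\zeta=\zeta_0$.

(ii) Since $\rho\leq1$ and $C_c^\infty(\Rd)$ is dense in $H^1(\Rd)$, we have $\grad\sigma\in\Tan_\rho$. By Lemma \ref{lem:K}, it remains to show that $\ip{\grad\sigma}{u}{\rho}\leq0$, where $u=\bt_\rho^\nu-\id$ and $\nu\in D(\E_\infty)$. The geodesic $\rho_\alpha=(\id+\alpha u)_\#\rho$ satisfies $\int\rho_\alpha^q\,dx\leq1$ for all $q>1$, by convexity of $\Se_q$. Hence $\rho_\alpha\leq1$. For $f\in C_c^\infty(\Rd)$ and $0<\alpha\leq1$,
\[
L_\alpha f:=\frac1\alpha\int f(\rho_\alpha-\rho)\,dx=\frac1\alpha\int_0^\alpha\ip{\grad f\circ(\id+\beta u)}{u}{\rho}\,d\beta.
\]
Thus $|L_\alpha f|\leq\|\grad f\|_2\nm{u}{\rho}$, and $L_\alpha f\to\ip{\grad f}{u}{\rho}$ as $\alpha\to0$. The bound, and therefore the limit, extend by density to $f\in H^1(\Rd)$. Now note that $L_\alpha\sigma=\alpha^{-1}\int\sigma(\rho_\alpha-1)\,dx\leq0$.
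\end{proof}

Next, we prove the energy identity for finite and infinite $m$ together.

\begin{proposition}[energy identity]\label{prop:EDE}
Let $m\in[k,\infty]$, and let $\rho$ be a gradient flow of $\E_m$ with velocity $v$ and $\rho(0)\in D(\E_m)$. Then
\begin{equation}\label{EDE}
\E_m(\rho(T))+\int_0^T\nm{v}{\rho}^2\,dt=\E_m(\rho(0))\qquad\text{for all }T>0.
\end{equation}
For a.e.\ $t$, we have $|\partial\E_m|(\rho)=\nm{v}{\rho}=|\rho'|$, and $-v$ is the unique element of least norm in $\partial\E_m(\rho)$.
\end{proposition}

\begin{proof}
We claim that $\Se_m\circ\rho$ is locally absolutely continuous on $(0,\infty)$, and that $\Se_m(\rho(t_j))\to\Se_m(\rho(0))$ along some sequence $t_j\downarrow0$. If $m=\infty$, then $\rho(t)\leq1$ for a.e.\ $t$, hence for all $t$ by continuity, and $\Se_m\circ\rho\equiv0$.

If $m<\infty$, then $-v-\grad K*\rho\in\partial\Se_m(\rho)$ for a.e.\ $t$, by Lemma \ref{lem:sub}(i). Set $w(t)=d_W(\rho(t),\rho(0))$ and apply \ref{S1} with $\nu=\rho(0)$. By \ref{W3} and \ref{GF1},
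\begin{equation}\label{evi}
\frac{\|\rho\|_m^m}{m-1}+ww'\leq\Se_m(\rho(0))+C(1+\|\rho\|_m)\,w\qquad\text{a.e.\ in }(0,T).
\end{equation}
Constants in this proof may depend on $m$, $T$, and the curve. Since $m>1$, $w$ is bounded, and $|w'|\leq|\rho'|$, we get $\|\rho\|_m\leq C(1+|\rho'|)$. Therefore
\[
|\partial\Se_m|(\rho)\leq\nm{v+\grad K*\rho}{\rho}\leq C(1+|\rho'|),
\]
and \ref{S2} gives local absolute continuity. Since $w\geq0$ is continuous with $w(0)=0$, there are times $t_j\downarrow0$ at which \eqref{evi} holds and $w'\geq0$. Then \eqref{evi} shows first that $\|\rho(t_j)\|_m$ is bounded, and next that $\limsup_j\Se_m(\rho(t_j))\leq\Se_m(\rho(0))$. Lower semicontinuity of $\Se_m$ completes the proof of the claim.

By Lemma \ref{lem:K}(iii), the claim also holds for $\E_m\circ\rho$. For a.e.\ $t$, \eqref{subdiff} and \ref{W3} give
\[
\E_m(\rho(t+h))-\E_m(\rho(t))\geq-h\nm{v(t)}{\rho(t)}^2+o(|h|)
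\]
for both signs of $h$. Hence $(\E_m\circ\rho)'=-\nm{v}{\rho}^2$ a.e. Integrating over $(t_j,T)$ and letting $j\to\infty$ yields \eqref{EDE}.

Finally, the definition of the slope gives $\nm{v}{\rho}^2=-(\E_m\circ\rho)'\leq|\partial\E_m|(\rho)\,|\rho'|$, so $\nm{v}{\rho}\leq|\partial\E_m|(\rho)$. By \eqref{slope}, equality holds and $-v$ has least norm in $\partial\E_m(\rho)$. A convex subset of $L^2(\rho)$ has at most one such element.
\end{proof}

\section{Convergence of Gradient Flows}\label{sec:limit}

Let $\rho_m$ be as in Theorem \ref{main}, with velocity $v_m$, and put $\sigma_m=\rho_m^m$. We discard finitely many $m$ whenever convenient. Constants are now independent of $m$. By Lemma \ref{lem:sub}(i), for a.e.\ $t$ we have $\sigma_m\in W^{1,1}(\Rd)$ and
\begin{equation}\label{darcy}
\grad\sigma_m=-\rho_m(v_m+\grad K*\rho_m).
\end{equation}

\begin{proposition}[uniform bounds]\label{prop:bounds}
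For all $t\geq0$,
\begin{equation}\label{bound1}
\|\rho_m(t)\|_m\leq(Cm)^{1/m},\qquad\int_0^t\nm{v_m}{\rho_m}^2\,ds\leq C.
\end{equation}
On $[0,T]$, we have $M_2(\rho_m)+\nm{\grad K*\rho_m}{\rho_m}\leq C_T$ and, for a.e.\ $t$,
\begin{equation}\label{bound2}
\|\sigma_m\|_2+\|\grad\sigma_m\|_{4/3}\leq C_T\big(1+\nm{v_m}{\rho_m}\big).
\end{equation}
\end{proposition}

\begin{proof}
The inequality $s^2\leq2s+2^{2-m}s^m$ for $s\geq0$ gives $\|\rho\|_2^2\leq2+2^{2-m}(m-1)\Se_m(\rho)$. By Lemma \ref{lem:K}(i), it follows that $\E_m\geq\frac12\Se_m-C$ for large $m$. Now \eqref{EDE} gives \eqref{bound1}. In particular, $\|\rho_m\|_k\leq C$ and
\begin{equation}\label{holder}
d_W(\rho_m(s),\rho_m(t))\leq C|t-s|^{1/2}.
\end{equation}
This bounds the second moments on $[0,T]$, and \ref{GF1} then bounds $\grad K*\rho_m$.

By \eqref{darcy} and H\"older's inequality, for $1\leq q\leq k$,
\[
\|\grad\sigma_m\|_{2q/(q+1)}\leq\|\rho_m\|_q^{1/2}\,\nm{v_m+\grad K*\rho_m}{\rho_m}\leq C_T\big(1+\nm{v_m}{\rho_m}\big).
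\]
The choice $q=2$ controls $\|\grad\sigma_m\|_{4/3}$. The choice $q=d$ controls $\|\sigma_m\|_{2d/(d-1)}$ by Sobolev's inequality, where the exponent is $\infty$ if $d=1$. Lastly, $\|\sigma_m\|_2\leq1+\|\sigma_m\|_{2d/(d-1)}$, because $\sigma_m^2\leq\rho_m$ on $\{\rho_m\leq1\}$ and $|\{\rho_m>1\}|\leq1$.
\end{proof}

We can now pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
Write $Q_T=[0,T]\times\Rd$. A \emph{test field} is any $\varphi\in C_c^\infty(Q_T;\Rd)$; it need not vanish at $t=0$ or $t=T$.

\medskip
\emph{Step 1: weak limits.}
By Proposition \ref{prop:bounds}, \eqref{holder}, \ref{W1}, and the Arzel\`a--Ascoli theorem, there is a subsequence along which, for every $T>0$,
\[
\sup_{t\leq T}d_{W_{2-\epsilon}}(\rho_m(t),\rho(t))\to0,\qquad\sigma_m\wto\sigma\geq0\ \text{ in }L^2(Q_T).
\]
The curve $\rho$ is weak-* continuous, starts from $\rho^{(0)}$, and has locally bounded second moments. By \eqref{bound1}, $\|\rho(t)\|_q\leq\liminf_m\|\rho_m(t)\|_q\leq1$ for every $q\in(1,\infty)$, so $\rho(t)\leq1$.

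For every test field $\varphi$,
\begin{equation}\label{drift}
\ip{\grad K*\rho_m}{\varphi}{\rho_m}\to\ip{\grad K*\rho}{\varphi}{\rho}\quad\text{in }L^2(0,T).
\end{equation}
Indeed, at each time $\nm{\grad K*(\rho_m-\rho)}{\rho_m}\to0$ by \ref{GF3}, and $\varphi\cdot\grad K*\rho\in C_c(\Rd)$ by \ref{GF2}. So the convergence holds pointwise in $t$, and it is dominated by Proposition \ref{prop:bounds}.

Next, \eqref{darcy} and Proposition \ref{prop:bounds} give
\[
\Big|\iint_{Q_T}\sigma\,\grad\cdot\varphi\Big|
=\lim_m\Big|\int_0^T\ip{v_m+\grad K*\rho_m}{\varphi}{\rho_m}dt\Big|
\leq C_T\Big(\iint_{Q_T}|\varphi|^2\rho\Big)^{1/2}.
\]
Since $\rho\leq1$, this proves that $\sigma\in L^2(0,T;H^1(\Rd))$.

\medskip
\emph{Step 2: the pressure vanishes where $\rho<1$.}
We use a compensated compactness argument, in the spirit of \cite[Lemma 5.1]{Lions} and \cite{MRS}. Let $\eta_\delta$ be a mollifier supported in the ball of radius $\delta$. Then
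\[
\|\sigma_m-\eta_\delta*\sigma_m\|_{4/3}\leq\delta\|\grad\sigma_m\|_{4/3},\qquad
\|\grad(\eta_\delta*\sigma_m)\|_\infty\leq\|\eta_\delta\|_4\|\grad\sigma_m\|_{4/3}.
\]
Since $s^m(1-s)\leq s/m$ for all $s\geq0$, we obtain, for a.e.\ $t$,
\begin{align*}
\int\sigma_m(1-\rho)\,dx&=\int\sigma_m(1-\rho_m)\,dx+\int\sigma_m(\rho_m-\rho)\,dx\\
&\leq\frac1m+\|\grad\sigma_m\|_{4/3}\Big(\delta\|\rho_m-\rho\|_4+\|\eta_\delta\|_4\,d_{W_1}(\rho_m,\rho)\Big).
\end{align*}
Integrate over $[0,T]$ using \eqref{bound1} and \eqref{bound2}, let $m\to\infty$, and then let $\delta\to0$. The nonnegative functions $\sigma_m(1-\rho)$ thus tend to zero in $L^1(Q_T)$. Their weak limit in $L^2(Q_T)$ is $\sigma(1-\rho)$, so $\sigma(1-\rho)=0$ a.e.

\medskip
\emph{Step 3: the limit is a gradient flow.}
Define $v=-\grad K*\rho-\grad\sigma$. By \ref{GF1} and Step 1, $\int_0^T\nm{v}{\rho}^2dt<\infty$. The gradient of $\sigma$ vanishes a.e.\ on $\{\sigma=0\}$, and $\rho=1$ a.e.\ elsewhere. Hence
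\begin{equation}\label{darcylimit}
\grad\sigma=\rho\grad\sigma=-\rho(v+\grad K*\rho).
\end{equation}
Comparing this with \eqref{darcy}, and using \eqref{drift} and $\sigma_m\wto\sigma$, we find
\begin{equation}\label{weakv}
\int_0^T\ip{v_m}{\varphi}{\rho_m}\,dt\to\int_0^T\ip{v}{\varphi}{\rho}\,dt\qquad\text{for every test field }\varphi.
\end{equation}
The continuity equation therefore passes to the limit: $\partial_t\rho+\grad\cdot(\rho v)=0$. By Lemma \ref{lem:sub}(ii), $-v\in\partial\E_\infty(\rho)\cap\Tan_\rho$ for a.e.\ $t$. So, by \ref{W2}, $\rho$ is a gradient flow of $\E_\infty$ with velocity $v$. Since $-v=\grad K*\rho+\grad\sigma/\rho$ in $L^2(\rho)$, Proposition \ref{prop:EDE} completes the proof of (iii).

\medskip
\emph{Step 4: energies, slopes, and metric derivatives.}
We upgrade \eqref{weakv} by the classical comparison of energy identities, which is also the closing step in \cite{SS,Serfaty}. Since $\Se_m\geq0$, Lemma \ref{lem:K}(i) gives $\liminf_m\E_m(\rho_m(T))\geq\K(\rho(T))=\E_\infty(\rho(T))$. Applying \eqref{EDE} to $\rho_m$ and to $\rho$, and using \eqref{prepared},
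\[
\limsup_m\int_0^T\nm{v_m}{\rho_m}^2\,dt\leq\E_\infty(\rho^{(0)})-\E_\infty(\rho(T))=\int_0^T\nm{v}{\rho}^2\,dt.
\]
Expanding the square and using \eqref{weakv}, we deduce that every test field satisfies
\begin{equation}\label{strong}
\limsup_m\int_0^T\nm{v_m-\varphi}{\rho_m}^2\,dt\leq\int_0^T\nm{v-\varphi}{\rho}^2\,dt.
\end{equation}
The right side can be made arbitrarily small, since test fields are dense in $L^2(Q_T;\rho\,dx\,dt)$. Now
\[
\big|\nm{v_m}{\rho_m}-\nm{v}{\rho}\big|\leq\nm{v_m-\varphi}{\rho_m}+\big|\nm{\varphi}{\rho_m}-\nm{\varphi}{\rho}\big|+\nm{v-\varphi}{\rho},
\]
and the middle term tends to zero boundedly. For $\zeta\in C_c^\infty(\Rd;\Rd)$, the pairings with $\zeta$ split in the same way, with a factor $\|\zeta\|_\infty$ on the outer terms. Thus \eqref{strong} yields
\begin{equation}\label{L2conv}
\nm{v_m}{\rho_m}\to\nm{v}{\rho}\quad\text{and}\quad\ip{v_m}{\zeta}{\rho_m}\to\ip{v}{\zeta}{\rho}\qquad\text{in }L^2(0,T).
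\end{equation}
By Proposition \ref{prop:EDE}, the first limit is exactly (ii). Inserting it in \eqref{EDE} gives $\E_m(\rho_m(T))\to\E_\infty(\rho(T))$ for every $T$, which proves (i).

\medskip
\emph{Step 5: the pressure at fixed times.}
By \eqref{darcy}, \eqref{drift}, \eqref{darcylimit}, and \eqref{L2conv},
\[
\int\sigma_m\,\grad\cdot\zeta\,dx\to\int\sigma\,\grad\cdot\zeta\,dx\quad\text{in }L^2(0,T),\qquad\text{for all }T>0,\ \zeta\in C_c^\infty(\Rd;\Rd).
\]
Such divergences are dense in $L^2(\Rd)$, because a function orthogonal to all of them is constant, hence zero. Choose countably many $\zeta_j$ whose divergences are dense. Along a diagonal subsequence, for a.e.\ $t\geq0$, the last limit holds at time $t$ for every $\zeta_j$, and $\nm{v_m(t)}{\rho_m(t)}$ has a finite limit. At any such time $\sigma_m(t)$ is bounded in $L^2(\Rd)$ by \eqref{bound2}. Therefore $\sigma_m(t)\wto\sigma(t)$, which is (iv).
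\end{proof}

\end{document}
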